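\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The one-component plasma with ideal conductor walls]{Grand potential expansion of the one-component plasma\\ with ideal conductor walls of general shape}
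\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional one-component plasma at $\beta=2$ enclosed by grounded conducting walls, so that the charges interact through the Dirichlet Green function of the container. In 1995, Jancovici and T\'ellez predicted that the universal part of its grand potential is given by the determinant of the Dirichlet Laplacian, and they tested this on the strip and the disc. We prove the prediction for all smooth planar containers, with any number of holes, and for containers with straight corners, including all polygons. The expansion holds to all orders. Its logarithmic term consists of the Euler characteristic and the Cardy--Peschel corner contributions. Its constant term is half the logarithm of the spectral determinant, up to an explicit multiple of the Euler characteristic and one constant for each angle. The proof rests on an exponential screening estimate that is uniform in the shape of the wall, a variational formula and a gluing identity.
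\end{abstract}

\maketitle

\section{Introduction}

A conducting Coulomb system screens charges, and its particle correlations are short-ranged. Its electric potential, however, fluctuates like a massless Gaussian field. Large Coulomb systems are therefore expected to show the finite-size effects of a critical model \cite{JMP94}. The analogy is most direct when the walls are ideal conductors, since the potential then obeys the Dirichlet condition.

Let $\Omega\subset\C$ be a bounded open set with piecewise smooth boundary, let $\ud A=\ud^2z/\pi$, and put $d(z)=\dist(z,\partial\Omega)$. We denote the Green function, its regular part and the potential of the uniform background by
\[
G(z,w)=\log\frac1{|z-w|}+h(z,w),\qquad h(z)=h(z,z),\qquad V(z)=\int_\Omega G(z,w)\ud A(w).
\]
With $\Delta=\partial_x^2+\partial_y^2$, we have $\Delta V=-2$ in $\Omega$ and $V=0$ on $\partial\Omega$. The energy of $n$ unit charges in the oppositely charged background is
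\[
H(z_1,\dots,z_n)=\sum_{j<k}G(z_j,z_k)+\frac12\sum_jh(z_j)-\sum_jV(z_j)+\frac12\int_\Omega V\ud A .
\]
For a bounded, compactly supported fugacity $\eta:\Omega\to[0,\infty)$, the \emph{grand partition function} at $\beta=2$ is
\begin{equation}\label{Xi}
\Xi(\Omega,\eta)=\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}e^{-2H(z_1,\dots,z_n)}\prod_{j=1}^n\eta(z_j)\ud A(z_j).
\end{equation}
Following \cite[Section 3.4]{JT96}, we fix $\xi,\eps>0$ and take the \emph{standard fugacity} $\eta=\xi\mathbf 1_{\{d>\eps\}}$, for which we write $\Xi(\Omega)$. The barrier of width $\eps$ keeps each charge from collapsing onto its image. The density of the background has been fixed by the choice of the unit of length.

The problem is to determine the expansion
\begin{equation}\label{shape}
\log\Xi(R\Omega)=C_1R^2+C_2R+C_3\log R+C_4+o(1),\qquad R\to\infty .
\end{equation}
The first two terms are the bulk and surface contributions, and they depend on $\xi$ and $\eps$. From a heuristic functional integral, Jancovici and T\'ellez \cite[Eq.~(2.5)]{JT96} predicted that the universal part of $\log\Xi(\Omega)$ is
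\begin{equation}\label{JT}
\tfrac12\log\det(-\Delta_\Omega),
\end{equation}
where $\Delta_\Omega$ is the Dirichlet Laplacian. For a smooth container of Euler characteristic $\chi$, this gives $C_3=-\chi/6$ and prescribes how $C_4$ depends on the shape. Corners should add to $C_3$ the terms of Cardy and Peschel \cite{CP88}. Earlier work falls into three groups.

\smallskip\noindent\textbf{(A) Separation of variables.} Forrester \cite{Fo85} solved the model in the half-plane. Jancovici and T\'ellez treated the strip and the disc, and found $C_3=-1/6$ for the latter. These computations diagonalise a Fredholm determinant using the symmetry of the container. See \cite{Za10} for the relation of such determinants to integrable hierarchies.

\smallskip\noindent\textbf{(B) Sum rules and weak coupling.} For a slab, \cite[Section 3.2]{JT96} derives the finite-size correction from the pressure on the wall, assuming good screening. The authors report that they could not do the same for the disc. Torres and T\'ellez \cite{TT04,TT05} obtained $C_3=-\chi/6$ for smooth containers within the Debye--H\"uckel approximation.

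\smallskip\noindent\textbf{(C) Gases without image charges.} For the pair interaction $-\log|z-w|$ and a confining potential, the analogous conjectures are those of \cite{JMP94,ZW06}. At $\beta=2$ they were proved for radial potentials in \cite{BKS23} and for certain non-radial ones in \cite{BSY25,BYY26}. The case of general potentials with a regular connected droplet was recently settled in \cite{BHWY26}. Corners were studied in \cite{JV23}, for a gas confined to a Jordan domain without background. These results do not cover \eqref{Xi}, in which the pair interaction itself depends on the container.

\smallskip
To our knowledge, \eqref{shape} has not been established for any bounded container without rotational symmetry. We prove it, together with the prediction \eqref{JT}, for containers of general shape and topology.

\section{Main results and discussions}

A \emph{container} is a bounded open set $\Omega$ whose boundary consists of finitely many disjoint Jordan curves, with $\Omega$ on one side of each. The curves are $C^\infty$ except at finitely many corners. Near each corner, $\Omega$ coincides with a straight sector of angle $\theta_j\in(0,2\pi)\setminus\{\pi\}$. We write $|\Omega|$ for the Lebesgue area, $|\partial\Omega|$ for the perimeter, $\n$ for the outward normal, and $\kappa$ for the curvature, which equals $1$ for the unit disc $\D$.

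As $s\to0$, the heat trace of a container satisfies \cite{MS67,BS88,NRS19}
\begin{equation}\label{heat}
\operatorname{Tr}e^{s\Delta_\Omega}=\frac{|\Omega|}{4\pi s}-\frac{|\partial\Omega|}{8\sqrt{\pi s}}+\mathfrak a(\Omega)+O(s^{1/4}),\qquad
\mathfrak a(\Omega)=\frac\chi6+\sum_j\frac{(\pi-\theta_j)^2}{24\pi\theta_j}.
\end{equation}
Hence the spectral zeta function $\zeta_\Omega$ is regular at $0$. We set
\begin{equation}\label{scal}
\DD(\Omega)=\log{\det}_\zeta(-\Delta_\Omega)=-\zeta_\Omega'(0),\qquad\text{so that}\qquad \DD(R\Omega)=\DD(\Omega)-2\mathfrak a(\Omega)\log R .
\end{equation}

\subsection{Main results}
The non-universal constants are expressed through the function
\[
\mathsf f(y)=2\xi\int_\eps^\infty e^{-2t^2-2yt}\ud t=\xi\sqrt{\frac\pi2}\,e^{y^2/2}\operatorname{erfc}\Big(\frac{y+2\eps}{\sqrt2}\Big).
\]
With $\zeta$ the Riemann zeta function, let
\begin{align*}
\mathsf p&=\frac1\pi\log(\xi\sqrt{2\pi}),&
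\gamma&=-\frac1{2\pi}\int_\R\Big(\log(1+\mathsf f(y))-\Big(\frac{y^2}2+\pi\mathsf p\Big)\mathbf 1_{y<0}\Big)\ud y,\\
\mathsf c_0&=\zeta'(-1)+J-\frac12\DD(\D),&
J&=\int_\R\Big(\frac{\mathsf f'''(y)-3y\mathsf f''(y)}{12(1+\mathsf f(y))}+\frac{y^3}6\mathbf 1_{y<0}\Big)\ud y .
\end{align*}
A \emph{curvature polynomial of weight $k$} is a polynomial in $\kappa$ and its arclength derivatives that is homogeneous of degree $k$ when $\partial_s^j\kappa$ is given degree $j+1$.

\begin{thm}[\textbf{Grand potential expansion}]\label{main}
Let $\xi,\eps>0$. There are a function $\mathsf c(\theta)$ and curvature polynomials $T_k$ of weight $k$, depending only on $\xi$ and $\eps$, with the following property. For every connected container $\Omega$ and every integer $m\ge1$, as $R\to\infty$,
\begin{equation}\label{expansion}
\begin{split}
\log\Xi(R\Omega)&=\mathsf p|\Omega|R^2-\gamma|\partial\Omega|R-\Big(\frac\chi6+\sum_j\frac{(\pi-\theta_j)^2}{24\pi\theta_j}\Big)\log R\\
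&\quad+\frac12\log{\det}_\zeta(-\Delta_\Omega)+\mathsf c_0\chi+\sum_j\mathsf c(\theta_j)-\sum_{k=1}^{m-1}\frac{I_{k+2}(\Omega)}{kR^k}+O(R^{-m}),
\end{split}
\end{equation}
where $I_k(\Omega)=\int_{\partial\Omega}T_k(x)\,(x\cdot\n)\ud s(x)$.
\end{thm}

\begin{rem}[Universality]
If $\Omega$ and $\Omega'$ have the same area, perimeter, Euler characteristic and angles, then for all $\xi$ and $\eps$,
\[
\lim_{R\to\infty}\frac{\Xi(R\Omega)}{\Xi(R\Omega')}=\Big(\frac{\det_\zeta(-\Delta_\Omega)}{\det_\zeta(-\Delta_{\Omega'})}\Big)^{1/2}.
\]
For a polygon, with or without polygonal holes, all the $I_{k+2}$ in \eqref{expansion} vanish. The error after the constant term is then smaller than every power of $1/R$.
\end{rem}

\begin{rem}[Liouville action]
Let $\Omega$ be a smooth Jordan domain and $\psi:\D\to\Omega$ a conformal map. The Polyakov--Alvarez formula \cite{Al83,OPS88} reads
\begin{equation}\label{PA}
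\DD(\Omega)=\DD(\D)-\frac1{12}\mathcal S[\psi],\qquad \mathcal S[\psi]=\int_\D\Big|\frac{\psi''}{\psi'}\Big|^2\ud A+4\log|\psi'(0)| .
\end{equation}
In this case $C_4=\zeta'(-1)+J-\mathcal S[\psi]/24$. In \cite{BHWY26}, the constant term involves the components of the complement of the droplet, each of which is simply connected. Here it involves the container itself, so in the presence of holes it also depends on the conformal moduli.
\end{rem}

\begin{rem}[Scope]
The values of $\mathsf p$ and $\gamma$ agree with those found for the strip in \cite{JT96}. The prediction \eqref{JT} was made for all conducting Coulomb systems, and we prove it for the one-component plasma at $\beta=2$ only. We do not obtain a closed formula for $\mathsf c(\theta)$.
\end{rem}

\subsection{Strategy of the proof}
We call a pair $(\Omega,\eta)$ a \emph{system}, and we show that
\[
\Phi(\Omega,\eta)=\log\Xi(\Omega,\eta)-\tfrac12\DD(\Omega)
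\]
depends locally on it. Let $\E$ denote expectation for the Gibbs measure in \eqref{Xi}, and let $n$ be the number of particles. The total potential and the insertion function are
\[
U(z)=\sum_{j=1}^nG(z,z_j)-V(z),\qquad \varrho(z)=e^{-h(z)}\,\E\,e^{-2U(z)}.
\]
The particle density is $\eta\varrho$, but $\varrho$ is also defined in the empty layer along the wall. At a smooth boundary point $x$, Proposition~\ref{vardet} below gives
\begin{equation}\label{h2}
h(x-t\n)=\log(2t)-\tfrac12\kappa(x)t+h_2(x)t^2+O(t^3)
\end{equation}
for some coefficient $h_2(x)$. We define the field and the renormalised electrostatic pressure at $x$ by
\[
E(x)=-\partial_\n U(x),\qquad \Pi(x)=\frac1{2\pi}\Big(\frac12h_2(x)+\frac{11}{48}\kappa(x)^2-\E\big[E(x)^2\big]\Big).
\]
A \emph{smooth deformation} $\Omega_t$ is always assumed to be constant near the corners. Its outward normal velocity is denoted by $v$.

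\begin{prop}[\textbf{Deformations of the grand potential}]\label{deform}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Omega$ is fixed and $\eta_t=(1-t)\eta_0+t\eta_1$, then $\frac{\ud}{\ud t}\Phi=\int_\Omega(\eta_1-\eta_0)\varrho\ud A$.
\item[(ii)] If $\eta$ is fixed and $\Omega_t$ is a smooth deformation, then $\frac{\ud}{\ud t}\Phi=\int_{\partial\Omega_t}\Pi\,v\ud s$.
\item[(iii)] Suppose that $\Omega_t$ is smooth, has a normal collar of width $2\eps$, and carries the standard fugacity. Then
\[
\frac{\ud}{\ud t}\Phi(\Omega_t)=\int_{\partial\Omega_t}\TT\,v\ud s,\qquad \TT(x)=\Pi(x)+\frac\xi\pi(1-\eps\kappa(x))\,\varrho(x-\eps\n).
\]
\end{enumerate}
\end{prop}

Both $h_2$ and $\E[E^2]$ feel distant parts of the wall through power laws. The main point is that these effects cancel in $\Pi$. To state this we need three definitions. For $M\ge1$, a system is \emph{$M$-admissible} if
\begin{enumerate}
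\item[(A1)] each boundary curve encloses a disc of radius $1$, and $\partial\Omega\cap B(z,r)$ has length at most $Mr$ for all $z\in\C$ and $r>0$;
\item[(A2)] $\eta\le M$ everywhere, $\eta=0$ on $\{d<1/M\}$, and $\eta\ge1/M$ on $\Omega\cap\{d>M\}$.
\end{enumerate}
Two systems \emph{agree} in a disc $B$ if their containers and fugacities coincide in $B$ and no boundary curve of either lies entirely in $B$. A container is \emph{$\Lambda$-regular} at $x\in\partial\Omega$ if its diameter is at most $\Lambda$ and, after a rotation, $\Lambda(\Omega-x)$ coincides in $\D$ with the region above the graph of a function $f$ with $f(0)=f'(0)=0$ and $\|f\|_{C^5}\le1$.

\begin{thm}[\textbf{Screening}]\label{screen}
For each $M$ there are $C,c>0$ such that the following holds for $M$-admissible systems.
\begin{enumerate}
\item[(i)] Let $b=1+(1+|\Omega|)^{-1}$. Then $\E\,b^n\le C$, and $e^{-h(z)}\E[b^ne^{-2U(z)}]\le C$ whenever $d(z)\ge1/M$.
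\item[(ii)] If two systems agree in $B(z,L)$, where $z\in\Omega$ and $L\ge4$, then $|\log\varrho(z)-\log\varrho'(z)|\le Ce^{-cL}$.
\item[(iii)] If two systems agree in $B(x,L)$, where $L\ge5$, and both are $\Lambda$-regular at $x$, then
\[
|\Pi(x)-\Pi'(x)|\le C\Lambda^Ce^{-cL}.
\]
\end{enumerate}
\end{thm}

The rest of the argument has three steps.
\begin{itemize}
\item Screening gives an expansion of the pressure $\TT$ in the curvature of the wall (Proposition~\ref{pressure}).
\item We integrate this expansion along a deformation that starts from the disc (Lemma~\ref{disc}). This settles the smooth simply connected case.
\item We show that cutting through the container, or rounding a corner, changes $\Phi$ by an amount that does not depend on the rest of the container (Proposition~\ref{glue}). This removes holes and corners one at a time, so the disc is the only reference model needed.
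\end{itemize}
The idea of reading the finite-size correction from the pressure on the wall is due to Jancovici and T\'ellez, in the case of a slab. Deformation to a solvable reference model is used for gases without image charges in \cite{BSY25,BYY26,BHWY26}.

\subsection*{Organisation of the paper}
Section~\ref{prelim} treats the variation of the spectral determinant and the determinantal structure of the model. Section~\ref{proofmain} deduces Theorem~\ref{main} from Propositions~\ref{pressure} and~\ref{glue}. Theorem~\ref{screen} is proved in Section~\ref{secscreen}, and the two propositions in Sections~\ref{secsmooth} and~\ref{secglue}.

\section{Preliminaries: spectral determinants and Hardy spaces}\label{prelim}

\subsection{Variational formula of the spectral determinant}
We use Hadamard's formulas for the Green function and for the Dirichlet eigenvalues \cite{GS53}. With $p_s$ the Dirichlet heat kernel, they give
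\begin{equation}\label{Had}
\dot G(z,w)=\frac1{2\pi}\int_{\partial\Omega}\partial_\n G(x,z)\,\partial_\n G(x,w)\,v\ud s(x),\qquad
\frac{\ud}{\ud t}\operatorname{Tr}e^{s\Delta_{\Omega_t}}=s\int_{\partial\Omega}\partial_\n\partial_\n'p_s(x,x)\,v\ud s(x),
\end{equation}
where $\partial_\n'$ acts on the second variable.

\begin{prop}\label{vardet}
The expansion \eqref{h2} holds at every smooth boundary point of a container. Along a smooth deformation,
\begin{equation}\label{dD}
\frac{\ud}{\ud t}\DD(\Omega_t)=-\frac1{2\pi}\int_{\partial\Omega_t}\Big(h_2+\frac{11}{24}\kappa^2\Big)v\ud s .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\Omega$ is a smooth Jordan domain. Place $x$ at $0$ with unit tangent $\mathbf t=1$ and inward normal $i$. A conformal map onto the upper half-plane can be normalised as $\phi(z)=z-\frac{i\kappa}2z^2+a_3z^3+O(z^4)$. Since $h=\log(2\im\phi/|\phi'|)$, expanding at $z=it$ gives \eqref{h2} with $h_2=2\re a_3+\frac38\kappa^2$. The Schwarzian derivative is $\{\phi,0\}=6a_3+\frac32\kappa^2$. Therefore, in any position,
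\begin{equation}\label{h2S}
h_2=\tfrac13\re\big(\mathbf t^2\{\phi,x\}\big)-\tfrac18\kappa^2 .
\end{equation}

Next we vary $\mathcal S$. The computation is the interior version of \cite[Proposition 3.1]{BYY26}; see also \cite[Appendix B]{ZW06}. Keep $\psi_t(0)$ fixed, write $\dot\psi=w\psi'P$, and put $X=1+w\psi''/\psi'$. Then $\partial_t\log\psi'=XP+wP'$, and Parseval's identity gives
\[
\dot{\mathcal S}=\frac1\pi\re\int_{\partial\D}(\bar X+1)(XP+wP')\ud s=\frac1\pi\int_{\partial\D}\big(|X|^2+1+2\re(wX')\big)\re P\ud s .
\]
On $\partial\D$ we have
\[
wX'-\tfrac12(X^2-1)=w^2\{\psi,w\}=|\psi'|^2\mathbf t^2\{\phi,x\},\qquad \re X=|\psi'|\kappa,\qquad v=|\psi'|\re P .
\]
Hence $\dot{\mathcal S}=\frac2\pi\int_{\partial\Omega}(\re(\mathbf t^2\{\phi,x\})+\kappa^2)v\ud s$. Together with \eqref{PA} and \eqref{h2S}, this proves \eqref{dD}.

Now let $\Omega_t$ be general, and suppose that it moves only along a short arc. Choose smooth Jordan domains $\Omega_t'$ that coincide with $\Omega_t$ near the arc and are fixed elsewhere. Near the arc, $G-G'$ is smooth up to the boundary and vanishes when either variable lies on it. Thus \eqref{h2} holds for $\Omega_t$, with $h_2-h_2'=\partial_\n\partial_\n'(G-G')(x,x)$. Near the arc, $p_s-p_s'$ and its derivatives are $O(e^{-c/s})$ as $s\to0$ and $O(e^{-cs})$ as $s\to\infty$. Since $\int_0^\infty p_s\ud s=G/2\pi$, formula \eqref{Had} yields
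\[
\frac{\ud}{\ud t}\big(\DD(\Omega_t)-\DD(\Omega_t')\big)=-\int_0^\infty\frac{\ud}{\ud t}\big(\operatorname{Tr}e^{s\Delta_{\Omega_t}}-\operatorname{Tr}e^{s\Delta_{\Omega_t'}}\big)\frac{\ud s}s=-\frac1{2\pi}\int(h_2-h_2')\,v\ud s .
\]
This gives \eqref{dD} for such deformations. For short times, an arbitrary deformation is a normal graph $r(t,x)$. Using a fine partition of unity $\vartheta_j$, embed it in the family $\sum_j\vartheta_j(x)r(t_j,x)$. Each partial derivative of $\DD$ is given by \eqref{dD} and is continuous, so the chain rule completes the proof.
\end{proof}

\subsection{Determinantal structure}
Let $\Omega$ be a connected container with $g$ holes, and choose a point $a_j$ inside the $j$-th hole. Let $\omega=(\omega_1,\dots,\omega_g)$ be the harmonic measures of the inner boundary curves. We need three standard facts about the Hardy--Smirnov space $E^2=E^2(\Omega)$; see \cite[Chapter 10]{Du70}. It is a closed subspace of $L^2(\partial\Omega)$ that embeds continuously in $L^2(\Omega)$. Rational functions with poles off $\overline\Omega$ are dense in it. It is its own annihilator for the pairing $\frac1{2\pi i}\int_{\partial\Omega}f_1f_2\ud z$.

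For $\alpha\in\R^g$ set
\[
m_\alpha(z)=\prod_{j=1}^g|z-a_j|^{-2\alpha_j},\qquad \|f\|_\alpha^2=\frac1{2\pi}\int_{\partial\Omega}|f|^2m_\alpha\ud s .
\]
Let $S_\alpha(z,w)$ be the reproducing kernel of $(E^2,\|\cdot\|_\alpha)$ multiplied by $(m_\alpha(z)m_\alpha(w))^{1/2}$. The determinants $\det[S_\alpha(z_j,z_k)]$ are continuous and $\mathbb Z^g$-periodic in $\alpha$. We write $\T^g=\R^g/\mathbb Z^g$.

For $g=0$ the next lemma is Cauchy's determinant. In general it is a form of Fay's identity on the double of $\Omega$ \cite{Fa73}, in which $\Theta$ is a theta function. We only need the positivity of $\Theta$. We give a direct proof, using a duality argument of Widom \cite{Wi69}.

\begin{lem}\label{Fay}
There is a continuous probability density $\Theta>0$ on $\T^g$ such that, for all $n$,
\[
\prod_{j<k}e^{-2G(z_j,z_k)}\prod_je^{-h(z_j)}=\int_{\T^g}\det[S_\alpha(z_j,z_k)]_{j,k=1}^n\,\Theta(\alpha)\ud\alpha .
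\]
\end{lem}

\begin{proof}
The flux of $G(\cdot,z)$ around the $j$-th hole is $2\pi\omega_j(z)$. Hence $e^{-2G(\cdot,z)}=|B_z|^2m_{\omega(z)}$ for a holomorphic function $B_z$ whose only zero is a simple one at $z$. Multiplication by $B_z$ maps $(E^2,\|\cdot\|_{\alpha-\omega(z)})$ isometrically onto the subspace of $(E^2,\|\cdot\|_\alpha)$ of functions that vanish at $z$. Put $c(\alpha,z)=\log S_\alpha(z,z)+h(z)$. Taking Schur complements repeatedly, we obtain
\begin{equation}\label{chain}
\det[S_\alpha(z_j,z_k)]=e^{\mathcal C}\prod_{j<k}e^{-2G(z_j,z_k)}\prod_je^{-h(z_j)},\qquad
\mathcal C=\sum_{j=1}^nc\Big(\alpha-\sum_{k<j}\omega(z_k),z_j\Big).
\end{equation}

By Cauchy's formula and the Hahn--Banach theorem, the norm of evaluation at $z$ on $(E^2,\|\cdot\|_\alpha)$ is the minimum of $\|f\|_{-\alpha}$ over $f\in(\cdot-z)^{-1}+E^2$. Such functions are exactly the quotients $f_1/B_z$ with $f_1\in E^2$ and $f_1(z)=B_z'(z)$. Since $|B_z'(z)|^2m_{\omega(z)}(z)=e^{-2h(z)}$, it follows that
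\begin{equation}\label{dual}
c(\alpha,z)+c(\omega(z)-\alpha,z)=0 .
\end{equation}
This finishes the proof when $g=0$.

Let $\hat c_\ell(z)$, $\ell\in\mathbb Z^g$, be the Fourier coefficients of $c(\cdot,z)$, and put $e_\ell(z)=e^{-2\pi i\ell\cdot\omega(z)}$. By \eqref{dual}, $\hat c_0=0$. The symmetry of \eqref{chain} for $n=2$ gives
\[
\hat c_\ell(z)(1-e_\ell(w))=\hat c_\ell(w)(1-e_\ell(z)).
\]
No non-trivial linear combination of the $\omega_j$ is constant. Hence $\hat c_\ell(z)=b_\ell(e_\ell(z)-1)$ for some constants $b_\ell$. The Fourier coefficients of $\mathcal C$ therefore telescope, and $\mathcal C=\mathcal C(\alpha,\sigma)$ depends on the points only through $\sigma=\sum_j\omega(z_j)\in\T^g$.

For the same reason, the map $(z_1,\dots,z_g)\mapsto\sigma$ is a submersion at some point. A sum of sufficiently many copies of a non-empty open subset of $\T^g$ is all of $\T^g$. So for large $n$, every $\sigma$ is attained at a point where the corresponding map is a submersion. Thus $\mathcal C$ is defined and continuous on $\T^g\times\T^g$. Concatenating lists of points gives $\mathcal C(0,\sigma-\alpha)=\mathcal C(0,-\alpha)+\mathcal C(\alpha,\sigma)$. Let $\Theta(\alpha)$ be the probability density proportional to $e^{\mathcal C(0,-\alpha)}$. Then $\Theta(\alpha)e^{\mathcal C(\alpha,\sigma)}=\Theta(\alpha-\sigma)$, and integrating \eqref{chain} against $\Theta$ proves the lemma.
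\end{proof}

A \emph{standard weight} is a function $Q(z)=|z|^2+2\sum_jb_j\log|z-a_j|$ with $b_j\in\R$. For such a weight define
\[
K[Q](z)=\sup_{0\ne f\in E^2}\frac{|f(z)|^2e^{-Q(z)}}{\int|f|^2e^{-Q}\ud\nu},\qquad \ud\nu=\frac1{2\pi}\ud s\big|_{\partial\Omega}+\eta\ud A .
\]

\begin{lem}\label{mixture}
For each $z\in\Omega$, the number $\varrho(z)$ is an average of values $K[Q](z)$ over standard weights $Q$.
\end{lem}

\begin{proof}
Let $\mathsf T_\alpha$ be the positive trace class operator on $(E^2,\|\cdot\|_\alpha)$ with quadratic form $\int|f|^2m_\alpha e^{2V}\eta\ud A$. Lemma~\ref{Fay} and the Fredholm expansion give
\begin{equation}\label{Fred}
\Xi=e^{-\int V\ud A}\int_{\T^g}\det(1+\mathsf T_\alpha)\,\Theta(\alpha)\ud\alpha .
\end{equation}
This identity remains true after adding an atom $t\delta_z$ to $\eta\ud A$. Since $H(z,z_1,\dots,z_n)=H(z_1,\dots,z_n)+U(z)+h(z)/2$, the left side is then multiplied by $1+t\varrho(z)$. On the right, $\mathsf T_\alpha$ changes by an operator of rank one. As $V=0$ on $\partial\Omega$, the determinant is multiplied by $1+tK_\alpha$, where
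\[
K_\alpha=\sup_f\frac{|f(z)|^2m_\alpha(z)e^{2V(z)}}{\int|f|^2m_\alpha e^{2V}\ud\nu}.
\]
So $\varrho(z)$ is an average of the $K_\alpha$. Finally, $2V+|z|^2$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. Hence $m_\alpha e^{2V}=|F|^2e^{-Q}$ for a standard weight $Q$ and a holomorphic $F$ with $F^{\pm1}$ bounded. This gives $K_\alpha=K[Q](z)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We start with the reference model. The first three terms below are those of \cite{JT96}.

\begin{lem}[\textbf{Reference grand potential}]\label{disc}
As $R\to\infty$ with $R^2\in\mathbb N$,
\[
\log\Xi(R\D)=\pi\mathsf pR^2-2\pi\gamma R-\tfrac16\log R+\zeta'(-1)+J+o(1).
\]
\end{lem}

\begin{proof}
Put $N=R^2$. Here $V=(N-|z|^2)/2$, and the monomials diagonalise the operator in \eqref{Fred}. Thus
\[
\log\Xi(R\D)=-\frac{N^2}4+\sum_{k\ge0}\log(1+\lambda_k),\qquad \lambda_k=2\xi\int_\eps^R\Big(1-\frac tR\Big)^{2k+1}e^{2Rt-t^2}\ud t .
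\]
The same integral taken over $(-\infty,R)$ equals $\mu_k=\xi R^{-2k-1}e^Nk!$. The expansion of the Barnes function $\prod_{k<N}k!$ gives
\[
\sum_{k<N}\log\mu_k=\frac{N^2}4+\pi\mathsf pN-\frac1{12}\log N+\zeta'(-1)+o(1).
\]
It remains to sum $r_k=\log(1+\lambda_k)-\mathbf 1_{k<N}\log\mu_k$. Write $k+\frac12=N+Ry$. For $y>0$ we have $\lambda_k\le\mathsf f(y)\le Ce^{-2\eps y}$. For $y<0$, Stirling's formula gives $\mu_k\ge ce^{y^2/2}$. Moreover, $1-\lambda_k/\mu_k$ is the probability that a gamma variable of shape $k+1$ exceeds $(R-\eps)^2$, which is $O(e^{-cy^2})$ for $y<0$. Hence $|r_k|\le Ce^{-c|y|}$, and the terms with $|y|>\log^2R$ are negligible.

For $|y|\le\log^2R$, the exponent of the integrand is $-2t^2-2yt-R^{-1}(\frac23t^3+yt^2)+\cdots$. This and Stirling's formula give
\[
\lambda_k=\mathsf f+\frac{\mathsf f'''-3y\mathsf f''}{12R}+O(R^{-3/2}\mathsf f),\qquad
\log\mu_k=\pi\mathsf p+\frac{y^2}2-\frac{y^3}{6R}+O(R^{-3/2}).
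\]
The values of $y$ are the midpoints of a grid of mesh $1/R$ that contains $0$. The integrands defining $\gamma$ and $J$ are smooth on each closed half-line and decay exponentially, together with their derivatives. The midpoint rule therefore gives $\sum_kr_k=-2\pi\gamma R+J+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deform}]
Since $G\ge0$, we have $H\ge-C(n+1)$ on the support of the fugacity, locally uniformly in $t$. The $t$-derivatives of $H$ are $O((n+1)^2)$. We may therefore differentiate \eqref{Xi} term by term, and (i) follows from the definition of $\varrho$.

Apply \eqref{Had} to each pair of charges, including the self-interactions and the background. The background gained or lost at the wall does not contribute to first order, because $U=0$ there. We obtain $2\dot H=\frac1{2\pi}\int E^2v\ud s$. Taking expectations and using \eqref{dD} proves (ii).

In (iii), the curve $\{d=\eps\}$ has normal velocity $v$ and length element $(1-\eps\kappa)\ud s$. Moving this curve alone changes $\log\Xi$ at the rate $\frac\xi\pi\int\varrho(x-\eps\n)(1-\eps\kappa)v\ud s$. We add (ii) by the chain rule.
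\end{proof}

The first of the two remaining ingredients concerns smooth walls.

\begin{prop}[\textbf{Expansion of the pressure}]\label{pressure}
There are curvature polynomials $T_k$ of weight $k\ge0$, depending only on $\xi$ and $\eps$, such that for every smooth Jordan domain $\Omega$ and every $m$,
\[
\TT_{R\Omega}(Rx)=\sum_{k<m}R^{-k}T_k(x)+O(R^{-m}).
\]
The error is uniform in $x\in\partial\Omega$ and over smooth compact families of domains.
\end{prop}

The second concerns two operations $\Omega\mapsto\Omega^*$. Each is also performed on a comparison container $\Sigma$.

\smallskip\noindent\textbf{Cutting.} Let $\Omega$ be smooth and connected, with at least one hole. A shortest segment from the outer curve to the union of the inner curves has its interior in $\Omega$ and meets $\partial\Omega$ orthogonally. Choose Cartesian coordinates $(u,y)$ in which this segment is vertical and centred at $0$. For small $\delta>0$ there is a rectangle $\mathcal R=\{|u|<4\delta,\ |y|<y_0\}$ with
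\[
\Omega\cap\mathcal R=\{|u|<4\delta,\ |y-f_0(u)|<f_1(u)\},
\]
where $f_0,f_1$ are smooth on $[-4\delta,4\delta]$, $|f_0|<f_1$ and $|f_0|+f_1<y_0-\delta$. Let $\Sigma\subset\Omega\cap\mathcal R$ be a smooth Jordan domain that equals $\Omega\cap\mathcal R$ for $|u|<3\delta$. Fix an even function $\varsigma$ that vanishes on $[0,\frac12]$, equals $\sqrt{u-1/2}$ just to the right of $\frac12$, is smooth and non-decreasing on $(\frac12,\infty)$, and equals $1$ on $[1,\infty)$. We obtain $\Omega^*$ and $\Sigma^*$ by replacing $f_1(u)$ with $\varsigma(u/\delta)f_1(u)$. Then $\Omega^*$ is smooth and connected, with one hole fewer, and $\Sigma^*$ consists of two smooth Jordan domains.

\smallskip\noindent\textbf{Rounding.} Let $W$ be an infinite sector with vertex $x_0$. Its boundary is a graph over the line perpendicular to its bisector. Smooth this graph inside $B(x_0,1)$, and let $W^{(r)}$ be the dilate of the resulting domain by the factor $r$ about $x_0$. Let $\Omega$ and $\Sigma$ be containers that both equal $W$ in $B(x_0,4\delta)$. For $r\le\delta$, define $\Omega^{(r)}$ and $\Sigma^{(r)}$ by replacing $W$ with $W^{(r)}$ in this disc. Set $\Omega^*=\Omega^{(\delta)}$ and $\Sigma^*=\Sigma^{(\delta)}$.

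\begin{prop}[\textbf{Gluing identity}]\label{glue}
For either operation there is $c>0$ such that, with standard fugacities,
\[
\Phi(R\Omega)-\Phi(R\Omega^*)=\Phi(R\Sigma)-\Phi(R\Sigma^*)+O(e^{-cR}).
\]
For rounding, the error is uniform as $\Omega$ ranges over the dilates of $\Sigma$ about $x_0$ by factors in $[1,2]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m$ and define
\[
\EE(\Omega,R)=\Phi(R\Omega)-\Big(\mathsf p|\Omega|R^2-\gamma|\partial\Omega|R+\mathsf c_0\chi-\sum_{k=1}^{m-1}\frac{I_{k+2}(\Omega)}{kR^k}\Big).
\]
By \eqref{scal}, we have to show that $\EE(\Omega,R)=\sum_j\mathsf c(\theta_j)+O(R^{-m})$.

\emph{Smooth Jordan domains.} The pressure is invariant under reflections, so $T_2$ contains no multiple of $\partial_s\kappa$. Hence $T_0=t_0$, $T_1=t_1\kappa$ and $T_2=t_2\kappa^2$ for some constants $t_j$. Apply Propositions~\ref{deform}(iii) and~\ref{pressure} to the dilation $R\mapsto R\Omega$. This gives
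\[
\frac{\ud}{\ud R}\Phi(R\Omega)=\sum_{k\le m+1}R^{1-k}I_k(\Omega)+O(R^{-m-1}).
\]
Since $\int(x\cdot\n)\ud s=2|\Omega|$ and $\int\kappa\,(x\cdot\n)\ud s=|\partial\Omega|$, integration yields
\[
\Phi(R\Omega)=t_0|\Omega|R^2+t_1|\partial\Omega|R+I_2(\Omega)\log R+C(\Omega)-\sum_{k=1}^{m-1}\frac{I_{k+2}(\Omega)}{kR^k}+O(R^{-m})
\]
for some constant $C(\Omega)$. For the disc, $\Phi(R\D)=\log\Xi(R\D)-\frac12\DD(\D)+\frac16\log R$. Lemma~\ref{disc} therefore gives
\[
t_0=\mathsf p,\qquad t_1=-\gamma,\qquad t_2=0,\qquad C(\D)=\mathsf c_0 .
\]
Now join $\D$ to $\Omega$ by a smooth family $\Omega_t$ of Jordan domains. The same two propositions give
\[
\Phi(R\Omega)-\Phi(R\D)=\sum_{k\le2}R^{2-k}\int_0^1\!\int_{\partial\Omega_t}T_k\,v\ud s\ud t+O(R^{-1}).
\]
As $T_2=0$, there is no constant term, and so $C(\Omega)=\mathsf c_0$. Thus $\EE(\Omega,R)=O(R^{-m})$, uniformly over smooth compact families. Since $\Phi$ is invariant under translations, so is each $I_k(\Omega)$. Equivalently,
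\begin{equation}\label{transl}
\int_{\partial\Omega}T_k\,\n\ud s=0,\qquad k\ge3 .
\end{equation}

\emph{Holes.} Each operation changes the area, the perimeter, $\chi$ and $I_k$ by the same amounts for $\Omega$ as for $\Sigma$. Proposition~\ref{glue} therefore gives
\begin{equation}\label{Eglue}
\EE(\Omega,R)=\EE(\Omega^*,R)+\EE(\Sigma,R)-\EE(\Sigma^*,R)+O(e^{-cR}).
\end{equation}
The quantity $\EE$ is additive over components. Cutting and induction on the number of holes give $\EE(\Omega,R)=O(R^{-m})$ for every smooth connected $\Omega$.

\emph{Corners.} For each $\theta$, fix a simply connected container $\Sigma_\theta$ with a single corner, of angle $\theta$, at the origin. Apply \eqref{Eglue} for rounding, with $\Omega=b\Sigma_\theta$ and $\Sigma=\Sigma_\theta$, where $1\le b\le2$. Both rounded domains are smooth, and $\EE(b\Sigma_\theta,R)=\EE(\Sigma_\theta,bR)$ by homogeneity. Hence
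\[
\EE(\Sigma_\theta,bR)-\EE(\Sigma_\theta,R)=O(R^{-m})\qquad\text{uniformly for }1\le b\le2 .
\]
Summing over dyadic scales, we get $\EE(\Sigma_\theta,R)=\mathsf c(\theta)+O(R^{-m})$ for a constant $\mathsf c(\theta)$, which does not depend on $m$.

For $k\ge3$ the polynomial $T_k$ vanishes on straight segments. So \eqref{transl}, applied to $\Sigma_\theta^{(r)}$, says that $\int_{\partial\Sigma_\theta}T_k\n\ud s+r^{1-k}\mathbf v_k=0$ for a fixed vector $\mathbf v_k$ and all small $r$. It follows that \eqref{transl} holds for $\Sigma_\theta$. Consequently $\EE(\Sigma_\theta,R)$ is unchanged by rigid motions of $\Sigma_\theta$.

Finally, let $\Omega$ have a corner of angle $\theta$, and let $\Sigma$ be a congruent copy of $\Sigma_\theta$ that coincides with $\Omega$ near this corner. Then \eqref{Eglue} gives $\EE(\Omega,R)=\EE(\Omega^*,R)+\mathsf c(\theta)+O(R^{-m})$. Induction on the number of corners completes the proof.
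\end{proof}

\section{Screening}\label{secscreen}

In this section all constants depend only on $M$. Different components of a container do not interact, so in the two lemmas we take $(\Omega,\eta)$ to be connected and $M$-admissible. By (A1), we may choose the points $a_j$ with $d(a_j)\ge1$.

\subsection{Weighted estimates up to the wall}
We use H\"ormander's theorem \cite{Ho65} in one variable. If $Y\subset\C$ is open and $w\in C^2(Y)$ satisfies $\Delta w\ge1$, then $\bar\partial u=k$ has a solution, linear in $k$, with $\int_Y|u|^2e^{-w}\ud A\le4\int_Y|k|^2e^{-w}\ud A$.

\begin{lem}\label{dbar}
Suppose that $Y\supset\{z\in\C:d(z)<1/2\}$ and $1\le\Delta w\le10$. Then this solution satisfies
\[
\int_Y|u|^2e^{-w}\ud A+\int_{\partial\Omega}|u|^2e^{-w}\ud s\le C\int_Y|k|^2e^{-w}\ud A .
\]
If moreover $\Delta w\ge2$, $z_0\in Y$ and $k=0$ on $B(z_0,1)$, then there is a solution, linear in $k$, with this bound and with $u(z_0)=0$.
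\end{lem}

\begin{proof}
Let $B$ be a disc of radius $1/2$ centred on $\partial\Omega$. On $B$, the weight $w$ differs from a harmonic function by a bounded amount. After multiplying $u$ and $k$ by a holomorphic factor, we may assume that $|w|\le C$ on $B$. For $x$ in the concentric disc of radius $1/4$, the Cauchy--Pompeiu formula with a cut-off and the Cauchy--Schwarz inequality give
\[
|u(x)|^2\le C\Big(\int_B\frac{|u|+|k|}{|x-z|}\ud A(z)\Big)^2\le C\int_B\frac{|u|^2+|k|^2}{|x-z|^{1/2}}\ud A(z).
\]
By (A1), $\int_{\partial\Omega\cap B}|x-z|^{-1/2}\ud s(x)\le C$. Summing over a cover of bounded overlap proves the first claim.

For the second, solve $\bar\partial u_1=k/(z-z_0)$ with the weight $w-\log(4+|z-z_0|^2)$, whose Laplacian lies in $[1,10]$. Then take $u=(z-z_0)u_1$.
\end{proof}

The next lemma shows that the measure $\nu$ controls holomorphic functions in the empty layer too.

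\begin{lem}\label{sample}
Let $w\in C^2(\C\setminus\{a_1,\dots,a_g\})$ satisfy $3\le\Delta w\le5$. Then
\[
\int_\Omega|f|^2e^{-w}\ud A\le C\int|f|^2e^{-w}\ud\nu,\qquad f\in E^2 .
\]
\end{lem}

\begin{proof}
By (A2), it suffices to bound the integral over $\Omega_1=\Omega\cap\{d<M+1\}$. Let $\vartheta:\C\to[0,1]$ be smooth, equal to $1$ on $\{d<M+2\}$ and supported in $\{d<M+3\}$. By (A1), its support meets every disc of radius $r$ in a set of area at most $Cr$. Hence the bounded solution $p$ of $(\mu^2-\Delta)p=\vartheta$ satisfies $0\le p\le C/\mu$. Fix $\mu$ so small that $\mu^2p\le1/2$. On $Y=\{d<M+2\}\setminus\{a_1,\dots,a_g\}$, the weight $w^*=-w-12p$ then satisfies $1\le\Delta w^*\le9$, and $e^{-w^*}$ is comparable to $e^w$.

Given $k\in C_c^\infty(\Omega_1)$, let $u$ be the solution from Lemma~\ref{dbar} for the weight $w^*$. It is smooth on $Y$. Let $\vartheta_1$ be a cut-off with bounded gradient, equal to $1$ on $\{d\le M+1\}$ and to $0$ on $\{d\ge M+\frac32\}$. Stokes' theorem gives
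\[
\int_\Omega fk\ud A=\frac1{2\pi i}\int_{\partial\Omega}fu\ud z-\int_\Omega fu\,\bar\partial\vartheta_1\ud A .
\]
Since $\eta\ge1/M$ where $\bar\partial\vartheta_1\neq0$ in $\Omega$, the right side is bounded by
\[
C\Big(\int|f|^2e^{-w}\ud\nu\Big)^{1/2}\Big(\int|k|^2e^{w}\ud A\Big)^{1/2}.
\]
The lemma follows by duality.
\end{proof}

\subsection{Proof of Theorem~\ref{screen}}
(i) A standard weight has $\Delta Q=4$ in $\Omega$. The sub-mean value inequality and Lemma~\ref{sample} give $K[Q]\le C$ on $\{d\ge1/M\}$. By Lemma~\ref{mixture}, $\varrho\le C$ there. The same bound holds for the insertion function $\varrho_t$ of $(\Omega,t\eta)$, $1\le t\le2$, since this system is $2M$-admissible. Proposition~\ref{deform}(i) then gives
\[
\log\E\,b^n=\log\frac{\Xi(\Omega,b\eta)}{\Xi(\Omega,\eta)}\le C(b-1)|\Omega|\le C .
\]
Moreover, $e^{-h(z)}\E[b^ne^{-2U(z)}]=\varrho_b(z)\,\E\,b^n\le C$.

\smallskip
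(ii) Write $z_0$ for the centre of the disc, and replace each container by its component containing $z_0$. By Lemma~\ref{mixture} and symmetry, it suffices to prove that
\begin{equation}\label{KK}
K[Q](z_0)\le(1+Ce^{-cL})\,K'[Q'](z_0)
\end{equation}
for arbitrary standard weights $Q$ and $Q'$ of the two systems.

Let $f$ be extremal for $K[Q](z_0)$, with norm $1$ in $L^2(e^{-Q}\nu)$. Then $\langle f_1,f\rangle=f_1(z_0)/f(z_0)$ for all $f_1\in E^2$. We first show that $f$ decays, by the weighted $\bar\partial$ method of \cite{Ch91,De98}. Fix a smooth convex function $\tau$ that vanishes on $B(z_0,1)$ and satisfies $\tau\ge|z-z_0|-2$, $|\nabla\tau|\le1$ and $\Delta\tau\le C$. For small $\delta>0$ put $I=\int|f|^2e^{\delta\tau-Q}\ud\nu$.

Apply Lemma~\ref{dbar} on $\C\setminus\{a_1,\dots,a_g\}$, with weight $Q+\delta\tau$ and $k=\mathbf 1_\Omega f\bar\partial e^{\delta\tau}$. Combined with Lemma~\ref{sample}, it gives a solution with $u(z_0)=0$ and
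\[
\int|u|^2e^{-Q-\delta\tau}\ud\nu\le C\delta^2\int_\Omega|f|^2e^{\delta\tau-Q}\ud A\le C\delta^2I .
\]
The function $e^{\delta\tau}f-u$ belongs to $E^2$. Indeed, for rational $f$ it is holomorphic and continuous up to the boundary, and it depends boundedly and linearly on $f$. Its value at $z_0$ is $f(z_0)$. Therefore
\[
I=1+\langle u,f\rangle\le1+C\delta I .
\]
Fix $\delta$ so small that $I\le2$. Another application of Lemma~\ref{sample} gives
\begin{equation}\label{decay}
\int_{\Omega\setminus B(z_0,L-2)}|f|^2e^{-Q}\ud A\le Ce^{-\delta L}.
\end{equation}

Let $O$ be the component of $\Omega\cap B(z_0,L)$ that contains $z_0$. It is the same for both systems. It is simply connected, because no boundary curve lies in the disc. Hence $Q'-Q=\log|F|^2$ on $O$ for some holomorphic $F$. Let $\vartheta$ be a cut-off with bounded gradient, equal to $1$ on $B(z_0,L-2)$ and supported in $B(z_0,L-1)$. By Lemma~\ref{dbar} for the second system and \eqref{decay}, we can solve $\bar\partial u=\mathbf 1_OfF\bar\partial\vartheta$ with
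\[
u(z_0)=0,\qquad\int|u|^2e^{-Q'}\ud\nu'\le Ce^{-\delta L}.
\]
As before, $f_1=\mathbf 1_O\vartheta fF-u$ belongs to $E^2(\Omega')$. Its norm in $L^2(e^{-Q'}\nu')$ is at most $1+Ce^{-\delta L/2}$, and $|f_1(z_0)|^2e^{-Q'(z_0)}=K[Q](z_0)$. This proves \eqref{KK}.

\smallskip
(iii) We recover $\Pi$ from the behaviour of $\varrho$ at the wall. We may assume that $\Lambda$ is large in terms of $M$. Recall that $0\le G(z,w)\le\log(\Lambda/|z-w|)$ and $0\le V\le\Lambda^2$. In $\Omega\cap B(x,1/\Lambda)$ we therefore have $\Delta U=2$ and $|U|\le C(n+1)\Lambda^2$, and $U$ vanishes on the wall. By the boundary Schauder estimate, the derivatives of $U$ up to order three are $O((n+1)\Lambda^5)$ on the concentric disc of half the radius. Writing the Laplacian in normal coordinates, we get
\[
U(x-t\n)=tE+\tfrac12t^2(2+\kappa E)+O((n+1)\Lambda^5t^3).
\]
For $t\le\Lambda^{-8}$ we have $|U(x-t\n)|\le C(n+1)\Lambda^{-3}$. Since $|\Omega|\le\Lambda^2$, part (i) bounds the third $t$-derivative of $\log\E e^{-2U(x-t\n)}$ by $C\Lambda^C$. Hence
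\[
\log\E e^{-2U(x-t\n)}=-2t\,\E E+t^2\big(2\operatorname{Var}E-\kappa\,\E E-2\big)+O(\Lambda^Ct^3).
\]
The function $G-G'$ is harmonic in each variable on $\Omega\cap B(x,2)$ and vanishes on the wall. By the maximum principle, it is at most $\log\Lambda$ in absolute value when both variables lie in $B(x,1)$. The Schauder estimate then gives $(h-h')(x-t\n)=(h_2-h_2')t^2+O(\Lambda^Ct^3)$.

Let $[\,\cdot\,]$ denote the difference between the two systems. We have shown that, for $t\le\Lambda^{-8}$,
\[
[\log\varrho(x-t\n)]=A_1t+A_2t^2+O(\Lambda^Ct^3),\qquad A_1=-2[\E E],\quad A_2=[2\operatorname{Var}E-\kappa\,\E E-h_2].
\]
By (ii), the left side is $O(e^{-cL})$, uniformly in $t$. Evaluating at $t=\frac12\Lambda^{-8}e^{-cL/3}$ and at $2t$, we find $|A_1|+|A_2|\le C\Lambda^Ce^{-cL/3}$. Finally,
\[
-2\pi[\Pi]=\tfrac12A_2+\tfrac12\kappa[\E E]+[(\E E)^2],
\]
and $|\kappa|$ and $|\E E|$ are at most $C\Lambda^C$ in both systems. This proves (iii). \qed

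\section{Smooth walls}\label{secsmooth}

We compare $R\Omega$ with a container of size $\log^2R$. In so small a container, crude perturbation bounds are sufficient.

\begin{proof}[Proof of Proposition~\ref{pressure}]
Place $x$ at $0$, so that $\Omega$ is locally the region above the graph of a function $f$ with $f(0)=f'(0)=0$. Fix a smooth bounded convex domain $D$ that equals the upper half-plane in $B(0,3)$. Fix also a cut-off $\vartheta$ that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. For a small smooth function $q$ with $q(0)=q'(0)=0$, let $D[q]$ be the image of $D$ under $z\mapsto z+i\vartheta(z)q(\re z)$. For $L$ large and $|\sigma|\le\sigma_0$, with $\sigma_0$ small, set
\[
q_\sigma(u)=\frac{f(\sigma u)}\sigma,\qquad F(L,\sigma)=\TT_{LD[q_\sigma]}(0).
\]
The family $q_\sigma$ is smooth across $\sigma=0$, and the standard systems on $LD[q_\sigma]$ are admissible with a fixed $M$. If $L/R\le\sigma_0$, then $LD[q_{L/R}]$ and $R\Omega$ agree in $B(0,L)$. Theorem~\ref{screen} gives
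\begin{equation}\label{compare}
\TT_{R\Omega}(0)=F(L,L/R)+O(R^Ce^{-cL}).
\end{equation}

We claim that $F$ is smooth in $\sigma$, with
\begin{equation}\label{poly}
|\partial_\sigma^kF(L,\sigma)|\le C_kL^{C_k}.
\end{equation}
Choose a smooth family of diffeomorphisms $\Psi_\sigma:\overline D\to\overline{D[q_\sigma]}$ that fix $0$ and map the normal segments of a fixed collar isometrically to normal segments. Substitute $z_j=L\Psi_\sigma(w_j)$ in the integrals defining $\Xi$, $\E[E(0)^2]$ and $\varrho(i\eps)$. The region of integration becomes $\{w\in D:\dist(w,\partial D)>\eps/L\}$, and the point $i\eps$ corresponds to $w=i\eps/L$. Neither depends on $\sigma$.

Composing $\Psi_\sigma$ with normalised Riemann maps gives a smooth family of diffeomorphisms $X_\sigma:\overline D\to\overline\D$. In the new variables, the Green function is
\[
-\log|X_\sigma(w)-X_\sigma(w')|+\log\big|1-X_\sigma(w)\overline{X_\sigma(w')}\big| .
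\]
The $\sigma$-derivatives of the first term are bounded. Those of the second are bounded by powers of $L$. The latter also holds for $h$, $V$, $\int V\ud A$, the normal derivatives of $G$ and $V$ at $0$, $h_2(0)$, $\kappa(0)$, and the logarithm of the Jacobian of $\Psi_\sigma$. Thus each $\sigma$-derivative of the logarithm of the integrand, and of $E(0)$, is $O(L^C(n+1)^2)$. Theorem~\ref{screen}(i) bounds all moments of $n$ by powers of $L$, with or without the inserted particle. This proves \eqref{poly}.

The same argument shows that $\TT_{LD[q]}(0)$ is smooth along every smooth finite-parameter family of small functions $q$. Write
\[
q_\sigma(u)=\sum_{j=1}^kf_j\sigma^ju^{j+1}+\sigma^{k+1}r(\sigma,u),
\]
where the $f_j$ are Taylor coefficients of $f$. Treating the factor $\sigma^{k+1}$ as an independent parameter, we see that the last term does not affect the Taylor coefficients of $F(L,\cdot)$ up to order $k$. It follows that
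\[
T_k^L=\frac{L^k}{k!}\,\partial_\sigma^kF(L,0)
\]
is a polynomial in $f_1,\dots,f_k$ that does not otherwise depend on $\Omega$. It is homogeneous of degree $k$ when $f_j$ has degree $j$. Equivalently, it is a curvature polynomial of weight $k$. With $s=1/R$, formulas \eqref{compare} and \eqref{poly} give
\begin{equation}\label{TL}
\TT_{R\Omega}(0)=\sum_{k<m}T_k^Ls^k+O\big(L^{C_m}s^m+s^{-C}e^{-cL}\big),\qquad Ls\le\sigma_0 .
\end{equation}

Let $L\le L'\le2L$ and $s_0=e^{-cL/(m+C)}$. By \eqref{TL}, the polynomial $\sum_{k<m}(T_k^L-T_k^{L'})s^k$ is $O(L^{C_m}s_0^m)$ on $[s_0,2s_0]$. Hence $|T_k^L-T_k^{L'}|=O(L^{C_m}s_0)$ for $k<m$. Thus $T_k^L$ converges exponentially fast as $L\to\infty$. Every finite jet occurs for some $\Omega$, so the limit $T_k$ is again a curvature polynomial of weight $k$. Taking $L=\log^2R$ in \eqref{TL} proves the expansion. All bounds are uniform in $x$ and over smooth compact families.
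\end{proof}

\section{Holes and corners}\label{secglue}

We split each operation into smooth deformations, which are controlled by screening, and one singular step. The singular step takes place in a region that the particles hardly see.

\subsection{Two comparison lemmas}
\begin{lem}\label{path}
Let $\Omega_t$ and $\Sigma_t$, $0\le t\le1$, be smooth deformations that satisfy \textup{(A1)} with a fixed $M$ and move only inside a set $K$. Suppose that their normal velocities are at most $\Lambda$ in absolute value, and that they are $\Lambda$-regular at all boundary points in $K$. Suppose also that, for each $t$, their standard systems agree in $B(z,L)$ for all $z\in K$, where $L\ge4\eps+10$. Then
\[
|\Phi(\Omega_1)-\Phi(\Omega_0)-\Phi(\Sigma_1)+\Phi(\Sigma_0)|\le C\Lambda^Ce^{-cL},
\]
with constants depending only on $M$, $\xi$ and $\eps$.
\end{lem}

\begin{proof}
Divide $[0,1]$ into $O(\Lambda)$ intervals on each of which the walls move by less than $\eps/2$. On each interval, first move the walls with the fugacities frozen. Then interpolate linearly to the new standard fugacities; this changes them only within distance $2\eps$ of $K$. Every intermediate fugacity vanishes on $\{d<\eps/2\}$ and equals $\xi$ on $\{d>3\eps/2\}$, so all the systems are uniformly admissible. By Proposition~\ref{deform}(i),(ii) and Theorem~\ref{screen}, the derivatives of $\Phi$ for the two families differ by $O(\Lambda^Ce^{-cL})$ at each stage. Summing over the intervals proves the lemma.
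\end{proof}

Below, Brownian motion has generator $\Delta$. We use the standard expression of ratios of spectral determinants through Brownian loops; see e.g.\ \cite{Du09}.

\begin{lem}\label{jump}
Let $(\Omega_i,\eta)$ and $(\Sigma_i,\eta')$, $i=0,1$, be $M$-admissible. Suppose that the union $D$ of the four containers has diameter at most $\Lambda$, and let $P=\operatorname{supp}\eta\cup\operatorname{supp}\eta'$. Let $K$ and $F$ be closed sets with $\dist(K,F)\ge1$ and $\dist(K,P)\ge1/M$, such that
\[
\Omega_0\setminus K=\Omega_1\setminus K,\qquad\Sigma_0\setminus K=\Sigma_1\setminus K,\qquad\Omega_i\setminus F=\Sigma_i\setminus F .
\]
Suppose that Brownian motion killed on leaving $D$ reaches $F$ from any point of $K$, and reaches $K$ from any point of $P$, with probability at most $q\le1$. Then
\[
|\Phi(\Omega_1,\eta)-\Phi(\Omega_0,\eta)-\Phi(\Sigma_1,\eta')+\Phi(\Sigma_0,\eta')|\le C\Lambda^Cq^{1/2}.
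\]
\end{lem}

\begin{proof}
Let $\Xi^\circ$ be the partition function for the energy $H^\circ=H-\frac12\int V\ud A$. Then
\[
\Phi=\log\Xi^\circ-\int V\ud A-\tfrac12\DD,
\]
and we treat the three terms separately.

\emph{Particles.} Apply the strong Markov property at the hitting time of $K$. For arguments in $P$, the functions $h(\cdot,\cdot)$ of $\Omega_0$ and $\Omega_1$ differ by at most $q\log(M\Lambda)$, and the functions $V$ differ by at most $q\Lambda^2$. Hence $|H_1^\circ-H_0^\circ|\le C(n+1)^2\Lambda^2q$. Jensen's inequality gives
\[
-2\,\E_0(H_1^\circ-H_0^\circ)\le\log\Xi_1^\circ-\log\Xi_0^\circ\le-2\,\E_1(H_1^\circ-H_0^\circ).
\]
By Theorem~\ref{screen}(i), this difference is $O(\Lambda^6q)$. The same holds for $\Sigma_0$ and $\Sigma_1$.

\emph{Background.} For a path $X$, consider the alternating sum
\[
\mathbf 1_{X\subset\Omega_1}-\mathbf 1_{X\subset\Omega_0}-\mathbf 1_{X\subset\Sigma_1}+\mathbf 1_{X\subset\Sigma_0}.
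\]
It vanishes unless $X$ stays in $D$ and meets both $K$ and $F$. Call such paths \emph{crossing}. We have
\[
\int_\Omega V\ud A=2\int_0^\infty\!\int\mathbb P_z(X[0,s]\subset\Omega)\ud A(z)\ud s .
\]
By time reversal and the strong Markov property, the crossing paths of duration $s$ have mass at most $2|D|q$ under $\int\mathbb P_z\ud^2z$. Their mass is also at most $|D|e^{-s/\Lambda^2}$, since the first Dirichlet eigenvalue of $D$ exceeds $\Lambda^{-2}$. Integrating the geometric mean of these two bounds, we see that the alternating sum of the background terms is $O(\Lambda^4q^{1/2})$.

\emph{Determinants.} Let $\mathbb P_{z,s}$ be the law of the Brownian bridge from $z$ to $z$ of duration $s$. Then
\[
\operatorname{Tr}e^{s\Delta_\Omega}=\frac1{4\pi s}\int\mathbb P_{z,s}(X\subset\Omega)\ud^2z .
\]
Let $\mathfrak m(s)$ be the mass of the crossing loops under $\int\mathbb P_{z,s}\ud^2z$. These loops have diameter at least $1$, so $\mathfrak m(s)\le C|D|e^{-c/s}$.

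The measure is invariant under cyclic shifts and time reversal. A crossing loop contains an arc of duration at most $s/2$ that joins $K$ and $F$. After a uniformly random shift and a random reversal, this arc runs from $K$ to $F$ within $[0,3s/4]$ with probability at least $1/8$. On that interval, the bridge has density at most $4$ with respect to Brownian motion. Hence $\mathfrak m(s)\le32|D|q$.

The alternating sum of the heat traces is $O(e^{-c/s})$ as $s\to0$. So the alternating sum of the $\DD$ is minus its integral against $\ud s/s$. In absolute value this is at most
\[
C\int_0^\infty\mathfrak m(s)\frac{\ud s}{s^2}\le C|D|q^{1/2}\int_0^\infty e^{-c/(2s)}\frac{\ud s}{s^2}\le C\Lambda^2q^{1/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{glue}}
In both cases, every boundary curve that occurs below encloses a disc of radius comparable to $R$ after scaling by $R$. In particular, no such curve lies in a disc of radius $c_1R$ if $c_1$ is small.

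\emph{Rounding.} Let $r_0=e^{-bR}$, where $b>0$ is small. Consider $R\Omega^{(r)}$ and $R\Sigma^{(r)}$ as $r$ decreases from $\delta$ to $r_0$. These families satisfy (A1) uniformly. Lemma~\ref{path} applies with $K=\overline B(Rx_0,R\delta)$, $L=c_1R$ and $\Lambda=CR/r_0$. Its error is $O(e^{-cR})$ if $b$ is small enough.

Next, replace the standard fugacities of $R\Omega^{(r_0)}$ and $R\Sigma^{(r_0)}$ by those of $R\Omega$ and $R\Sigma$. The fugacities change only in $B(Rx_0,2\eps)$. By linear interpolation and Theorem~\ref{screen}(i),(ii), the two resulting changes of $\Phi$ differ by $O(e^{-cR})$.

Finally, we pass to $R\Omega$ and $R\Sigma$ by Lemma~\ref{jump}, with
\[
K=\overline B(Rx_0,Rr_0),\qquad F=\C\setminus B(Rx_0,2),\qquad\Lambda=CR .
\]
The complement of $D$ contains a radial segment that crosses the annulus between $K$ and $F$, and $P$ lies at distance at least $\eps$ from $Rx_0$. A Brownian path crosses an annulus with radii $r_1<r_2$ without hitting a radial slit with probability at most $C(r_1/r_2)^{1/2}$, by the Beurling estimate \cite[Section 3.8]{La05}. Thus $q\le C(Rr_0)^{1/2}$, and this error too is exponentially small.

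\emph{Cutting.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. For $0\le t\le1$ and $0\le\ell\le\delta$, define $\Omega(t,\ell)$ and $\Sigma(t,\ell)$ by replacing $f_0$ and $f_1$ with
\[
(1-t\vartheta)f_0\qquad\text{and}\qquad\varsigma(u/\ell)\Big((1-t\vartheta)f_1+t\vartheta\frac\eps{2R}\Big),
\]
respectively. The factor $\varsigma$ is omitted when $\ell=0$. We follow the route
\[
\Omega=\Omega(0,0)\longrightarrow\Omega(1,0)\dashrightarrow\Omega(1,1/R)\longrightarrow\Omega(1,\delta)\longrightarrow\Omega(0,\delta)=\Omega^*,
\]
and the same route for $\Sigma$. In words, we squeeze the container to a thin neck, cut the neck, withdraw its two halves and widen them again.

Along the solid arrows, the modified region is the image of a fixed smooth region, either a strip or $\{|y|<\varsigma(u)\}$, under a diffeomorphism. The derivatives of this diffeomorphism and of its inverse are bounded by powers of $R$. On each side of $u=0$, each modified boundary arc is the graph of a monotone function plus a uniformly Lipschitz one. Hence (A1) holds uniformly after scaling by $R$. Lemma~\ref{path} applies with $\Lambda=R^C$ and $L=c_1R$, and gives an error $O(e^{-cR})$.

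For the dashed arrow, note that $R\Omega(1,0)$ and $R\Sigma(1,0)$ contain the neck $\{|u|\le\delta R,\ |y|<\eps/2\}$. The cut takes place in $K=\{|u|\le1,\ |y|\le\eps/2\}$. The standard fugacities vanish in the neck and are not changed by the cut. Let $F$ be the closure of $R(\Omega\setminus\Sigma)$. A path in $D$ from $K$ to $F$, or from $P$ to $K$, must travel a distance at least $\delta R-1$ along a strip of width $\eps$. Hence $q\le Ce^{-cR}$, and Lemma~\ref{jump} with $\Lambda=CR$ gives an error $O(e^{-cR})$. Adding the four steps proves the proposition. \qed

\end{document}
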